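**Comment on the Pesin-like identity at the Feigenbaum point: a proof for generic initial conditions, and the equation for $q$**

Claude

*Autonomous unpublished manuscript*

In 2005, C. Tsallis [1] defended against P. Grassberger [2] a Pesin-like identity for the map $x_{t+1}=1-a|x_t|^z$ at the edge of chaos, based on the entropy $S_q\equiv(1-\sum_ip_i^q)/(q-1)$. It asserts that $S_q$ is produced at a finite nonzero rate for exactly one $q$, and that this rate equals the $q$-generalized Lyapunov coefficient. Its derivation [3] follows a special cell, adjacent to $x=1$. For a randomly chosen cell the identity has been observed numerically with a different index, $q_{sen}^{av}\simeq0.36$ for $z=2$ [4,5]. That observation was questioned in [2], and we know of neither a proof of it nor a formula for the index. The present Comment proves it, in time-averaged form, for every even $z$, and gives the exact equation for the index. It also proves a Pesin formula for the entropy of trajectories, whose absence was a central objection of [2].

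**1 -** We first make the statement precise. Let $z$ be even, and let $a$ be the accumulation point of period doubling. The map has a fixed point $-x_*<-1$. We rescale $[-x_*,x_*]$ to $I=[-1,1]$, call the resulting map $f$, and write $\xi_t\equiv|(f^t)'|$. Divide $I$ into $W$ equal cells and spread a unit mass uniformly over one of them. Let $p_i(t)$ be the mass in cell $i$ after $t$ steps.

Let $\xi_-$ and $\xi_+$ be the minimum and maximum of $\xi_t$ on the initial cell. Then $p_i\le1/\xi_-$, and at most $\xi_++2$ of the $p_i$ are nonzero. For $0<q<1$ this gives
$$\xi_-^{1-q}\le\sum_ip_i^q\le\xi_+^{1-q}+2^{1-q}.\tag{1}$$
Two consequences follow.

(i) The supremum over *all* initial cells, taken in [1], cannot be kept. As $W\to\infty$, the cell containing the repelling fixed point in $(0,1)$ makes $S_q$ grow exponentially in $t$. One must either select a cell, as in [3], or average over cells, as in [4].

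(ii) Let $w$ be any probability density of bounded variation on $I$, for instance the uniform density on the phase space of [1,4]. Choose the initial cell according to $w$, average $S_q$, and let $W\to\infty$. Call the result $\langle S_q\rangle(t)$; either the upper or the lower limit may be used throughout. Put
$$Z_q(t)\equiv\int_Iw\,\xi_t^{1-q}\,dx,\qquad\langle\ln_q\xi\rangle(t)\equiv\frac{Z_q(t)-1}{1-q}.\tag{2}$$
By (1) and the uniform continuity of $\xi_t$,
$$0\le\langle S_q\rangle(t)-\langle\ln_q\xi\rangle(t)\le\frac{2^{1-q}}{1-q}\qquad(0<q<1).\tag{3}$$

So far this is the linearization argument of [2,3]. The real problem, raised and left open in [2], is the growth of $Z_q(t)$.

**2 -** The answer is expressed through renormalization. Let $f_0=f$, let $r_n$ be the fixed point of $f_n$ in $(0,1)$, and let $f_{n+1}(y)=-r_n^{-1}f_n^2(-r_ny)$. The letter $C$ denotes constants that may depend on $z,q,w$. We use three known facts.

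(a) Each $f_n$ is an even map of $I$ into itself, with $f_n(\pm1)=-1$ and $f_n'>0$ on $[-1,0)$ [6].

(b) $\|f_n-g\|_{C^2(I)}\le C\theta^n$ for some $\theta<1$, where $g\equiv f_\infty$ is the Feigenbaum fixed point of degree $z$ [7]. Hence $r_n=1/\alpha+O(\theta^n)$, where $\alpha>1$ is Feigenbaum's constant, and $\bar r\equiv\sup_nr_n<1$.

(c) $|f_n'(y)|\ge\kappa>1$ for $r_n\le|y|\le1$ and $0\le n\le\infty$. Indeed, $f_n$ has negative Schwarzian derivative, so $|f_n'|$ attains its minimum on $[r_n,1]$ at an endpoint [6]. The endpoint values are $|f_n'(r_n)|$ and $f_n'(-1)$. They exceed 1 because all cycles of $f$ and of $g$ are repelling, and (b) makes the bound uniform.

Let $\ell_n:[-1,r_n]\to[-1,-r_n]$ be the inverse of the left branch of $f_n$. Define maps of $I$ into itself by
$$\psi_{n,0}(y)=-r_ny,\qquad\psi_{n,\pm k}(y)=\mp\ell_n^k(-r_ny)\quad(k\ge1).\tag{4}$$
The intervals $\psi_{n,k}(I)$, $k\in\mathbb Z$, tile $(-1,1)$ from left to right. Interior points of $\psi_{n,k}(I)$ need $|k|$ steps of $f_n$ to enter $[-r_n,r_n]$. Since $C^{-1}\le\ell_n'\le1/\kappa$ and $|\ell_n''|\le C$, the chain rule gives
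$$C^{-|k|-1}\le|\psi_{n,k}'|\le r_n\kappa^{-|k|},\qquad|\psi_{n,k}''/\psi_{n,k}'|\le C.\tag{5}$$
For large $n$, the maps $\ell_n$ and $\ell_\infty$ extend as contractions to a common interval. Each use of one in place of the other adds an error $O(\theta^n)$ and contracts the earlier errors. Therefore
$$|\psi_{n,k}-\psi_{\infty,k}|\le C\theta^n,\qquad\big|\ln|\psi_{n,k}'/\psi_{\infty,k}'|\big|\le C(|k|+1)\theta^n.\tag{6}$$

For $q>0$, $\beta\equiv1-q$ and $v\ge0$, define
$$\mathcal A_{n,v}\phi=\sum_{k\in\mathbb Z}e^{-v|k|}|\psi_{n,k}'|^q\,\phi\circ\psi_{n,k},\qquad\mathcal B_{n,v}\phi=\sum_{k=0,1}e^{-v(1-k)}|\psi_{n,k}'|^\beta\,\phi\circ\psi_{n,k}.\tag{7}$$
Write $\mathcal A\equiv\mathcal A_{\infty,0}$ and $\mathcal B\equiv\mathcal B_{\infty,0}$. The Ruelle–Perron–Frobenius theorem for conformal iterated function systems [8] provides a leading eigenvalue $e^{P(q)}$, a positive eigenfunction $\rho$ and a probability measure $\nu$ such that
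$$e^{-nP(q)}\mathcal A^n\phi\to\nu(\phi)\,\rho\quad\text{uniformly, for Lipschitz }\phi.\tag{8}$$
The same holds for $\mathcal B$, with eigenvalue $e^{Q(\beta)}$. The functions $P$ on $(0,\infty)$ and $Q$ on $\mathbb R$ are convex and real analytic.

The branches $k=0,1$ are Feigenbaum's presentation functions, and $Q$ is the well-known free energy of the attractor [9]. In particular, the information dimension is $D_1=-\ln2/Q'(0)$. The function $P$ describes the approach to the attractor. Our exponent involves both:
$$\gamma(q)\equiv\frac{P(q)+Q(1-q)}{\ln2}-1.\tag{9}$$

We record some elementary properties.

- The tiling gives $P(1)=0$, and clearly $Q(0)=\ln2$.
- The lower bound in (5) gives $P(q)\to\infty$ as $q\to0$.
- The eigenvalue equations at the point $0=\psi_{\infty,0}(0)$ give $P(q)>-q\ln\alpha$ and $Q(\beta)>-\beta\ln\alpha$.
- All slopes are at most $1/\alpha$, so $P(q)+q\ln\alpha$ and $Q(\beta)+\beta\ln\alpha$ are nonincreasing. In particular, $P(q)\ge(1-q)\ln\alpha$ for $q\le1$.

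Thus $\gamma$ is convex, $\gamma(1)=0$, $\gamma(0^+)=\infty$, and $\gamma>-1$ on $(0,1]$.

**3 -** We can now state the results.

(i) **Theorem 1** (mean sensitivity). There is $q_0>1$ such that, *if* $0<q<q_0$, *then*
$$\frac1T\sum_{t=1}^TZ_q(t)=c\,T^{\gamma(q)}\big[\Phi_q(\log_2T)+o(1)\big]\qquad(T\to\infty).\tag{10}$$
The function $\Phi_q$ is continuous, positive, of period 1, and determined by $g$ and $q$ alone. The density $w$ enters the leading term only through the constant $c>0$.

(ii) **Theorem 2** (Pesin-like identity). Define the rates as logarithmic time averages,
$$K_q^{av}\equiv\lim_{T\to\infty}\frac1{\ln T}\sum_{t=1}^T\frac1t\,\frac{\langle S_q\rangle(t)}t,\qquad\lambda_q^{av}\equiv\lim_{T\to\infty}\frac1{\ln T}\sum_{t=1}^T\frac1t\,\frac{\langle\ln_q\xi\rangle(t)}t.\tag{11}$$
These agree with the plain limits used in [4] whenever the latter exist. The equation
$$\boxed{P(q)+Q(1-q)=2\ln2}\tag{12}$$
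has exactly one solution $q_{sen}^{av}$ in $(0,1)$. *If* $q=q_{sen}^{av}$, *then* both limits exist *and* $0<K_q^{av}=\lambda_q^{av}<\infty$. The rate $K_q^{av}$ is infinite for smaller $q$ and zero for larger $q$.

(iii) **Theorem 3** (entropy of trajectories). Draw $x_0$ from $w$, and let $S_q^{tr}(t)$ be the entropy of the sequence $(\operatorname{sgn}x_0,\dots,\operatorname{sgn}x_{t-1})$. *If* $0<q<1$, *then*
$$C^{-1}t^{P(q)/\ln2}\le1+(1-q)S_q^{tr}(t)\le C\,t^{P(q)/\ln2}.\tag{13}$$
Thus $S_q^{tr}$ is of order $t$ only at the root $q_{tr}$ of $P(q)=\ln2$, and $q_{tr}>q_{sen}^{av}$. Moreover, the limits
$$h\equiv\lim_{t\to\infty}\frac{S_1^{tr}(t)}{\ln t},\qquad\chi\equiv\lim_{T\to\infty}\frac1{T\ln T}\sum_{t=1}^T\int_Iw\ln\xi_t\,dx$$
exist, do not depend on $w$, and satisfy
$$\boxed{h=-\frac{P'(1)}{\ln2}=\chi+\frac1{D_1}.}\tag{14}$$

Equation (14) is a Pesin formula in logarithmic time. The logarithmic law that defines $\chi$ goes back to Grassberger and Scheunert [10,2]; its constant is quoted in [2] from numerics. We also borrow their picture of orbits descending from one renormalization level to the next. Induced Markov maps for Feigenbaum dynamics appear in [11], and fluctuations of $\xi_t$ on the attractor itself were studied in [12].

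**4 -** The proofs rest on an exact decomposition of $f^t$. For a word $\omega=(k_0,\dots,k_{n-1})\in\mathbb Z^n$, put
$$\Psi_\omega=\psi_{0,k_0}\circ\cdots\circ\psi_{n-1,k_{n-1}},\qquad\tau(\omega)=\sum_{j<n}|k_j|2^j.$$
For each $n$, the *cylinders* $\Psi_\omega(I)$ tile $I$ up to a countable set. By (5), $|\Psi_\omega'|\le C\alpha^{-n}$, and $\ln|\Psi_\omega'|$ has a Lipschitz constant independent of $\omega$ (bounded distortion).

Let $\sigma_n=\prod_{j<n}(-r_j)$, so that $f^{2^n}(\sigma_ny)=\sigma_nf_n(y)$. For $\omega\in\mathbb Z^n$ and $\epsilon\in\{0,1\}^n$ we claim that
$$f^{\tau(\omega)}(\Psi_\omega(y))=\sigma_ny,\qquad f^{2^n-\tau(\epsilon)}(\sigma_ny)=\Psi_\epsilon(f_n(y)).\tag{15}$$
Both identities are trivial for $n=0$. The first passes from $n$ to $n+1$ because $f_n^{|k|}(\psi_{n,k}(y))=-r_ny$. For the second, append a letter $k\in\{0,1\}$ to $\epsilon$. Then
$$f^{2^{n+1}-\tau(\epsilon k)}(\sigma_{n+1}y)=f^{2^n-\tau(\epsilon)}\big(\sigma_nf_n^{1-k}(-r_ny)\big)=\Psi_\epsilon\big(f_n^{2-k}(-r_ny)\big).$$
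It remains to see that $f_n^{2-k}(-r_ny)=\psi_{n,k}(f_{n+1}(y))$. For $k=0$ this is the definition of $f_{n+1}$. For $k=1$ it holds because $f_n(-r_ny)$ is the positive preimage of $-r_nf_{n+1}(y)$. This proves (15).

For $j\ge1$, let $X=\Psi_\omega\circ(\pm\ell_n^j)$ on $[-1,r_n]$. Combining the two identities gives
$$f^t\circ X=\Psi_\epsilon\qquad\text{for }t=\tau(\omega)+j2^n-\tau(\epsilon).\tag{16}$$
Call the image of $X$ a *piece* of time $t$, with label $(n,\omega,\epsilon,j,\pm)$.

For each $t\ge1$, the pieces of time $t$ tile $I$ up to a countable set. Indeed, every $x$ outside a countable set has a unique infinite word $(k_0,k_1,\dots)$, with infinitely many nonzero letters. Put $\tau_n(x)=\sum_{j<n}|k_j|2^j$. There is exactly one $n$ with $\tau_n<t\le\tau_{n+1}$. The number $t-\tau_n$ can be written uniquely as $j2^n-\tau(\epsilon)$ with $j\ge1$. The condition $t\le\tau_{n+1}$ means $|k_n|\ge j$, which says that $\Psi_\omega^{-1}(x)$ lies in one of the intervals $\pm\ell_n^j([-1,r_n])$.

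By (16), $\xi_t\circ X=|\Psi_\epsilon'|/|X'|$. A piece therefore contributes to $Z_q(t)$ the *weight*
$$\int_{-1}^{r_n}(w\circ X)\,|X'|^q\,|\Psi_\epsilon'|^\beta\,dy.\tag{17}$$
The critical point has disappeared from this expression, and the sums over $\omega$ and $\epsilon$ separate under a Laplace transform. For $u\ge0$, set
$$\begin{aligned}A_n^u&\equiv\sum_{\omega\in\mathbb Z^n}e^{-u\tau(\omega)}|\Psi_\omega'|^q\,w\circ\Psi_\omega=\mathcal A_{n-1,2^{n-1}u}\cdots\mathcal A_{0,u}\,w,\\B_n^u&\equiv\sum_{\epsilon\in\{0,1\}^n}e^{-u(2^n-1-\tau(\epsilon))}|\Psi_\epsilon'|^\beta=\mathcal B_{n-1,2^{n-1}u}\cdots\mathcal B_{0,u}\,1.\end{aligned}\tag{18}$$
Summing the nonnegative weights (17), we obtain
$$G(u)\equiv\sum_{t\ge1}e^{-ut}Z_q(t)=e^{-u}\sum_{n\ge0}E_{n,2^nu}(A_n^u,B_n^u),\tag{19}$$
where
$$E_{n,v}(A,B)\equiv\sum_{j\ge1}\sum_\pm e^{-(j-1)v}\int_{-1}^{r_n}A(\pm\ell_n^j(y))\,B(y)\,[(\ell_n^j)'(y)]^q\,dy.$$
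Since $(\ell_n^j)'\le\kappa^{-j}$, we have $E_{n,v}(A,B)\le C\|A\|_\infty\|B\|_\infty$.

**5 -** We next control the products (18). Abbreviate $P=P(q)$ and $Q=Q(\beta)$. Let $\mathcal C$ be the cone of positive functions whose logarithm is $\Lambda$-Lipschitz. By (5), if $\Lambda$ is large, all the operators (7) preserve $\mathcal C$. The cone then contains $1$, $\rho$ and every $|\Psi_\omega'|^q$.

**Lemma.** For all $n$ and all $u\ge0$,
$$A_n^u\le Ce^{nP},\qquad B_n^u\le Ce^{nQ}.\tag{20}$$
There are also constants $c_A,c_B>0$ with the following property. *If* $v>0$ and $i\in\mathbb Z$ are fixed, *and* $u=v2^{-N}$ with $N\to\infty$, *then*, uniformly on $I$,
$$e^{-NP}A_{N+i}^u\to c_A\hat A_{i,v},\qquad e^{-NQ}B_{N+i}^u\to c_B\hat B_{i,v}.\tag{21}$$
The functions $\hat A_{i,v},\hat B_{i,v}\in\mathcal C$ depend only on $g,q,i,v$.

*Proof.* For $\phi\in\mathcal C$ we have, pointwise and uniformly,
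$$\mathcal A_{n,v}\phi=e^{O(\theta^n)}\mathcal A_{\infty,v}\phi,\qquad\mathcal A_{n,v}\phi=e^{O(v)}\mathcal A_{n,0}\phi.\tag{22}$$
Indeed, by (5) and (6) the two differences are at most $C\theta^n$ and $Cv$, respectively, times $\sum_k(|k|+1)\kappa^{-q|k|}\sup\phi$. On the other hand, each function involved is at least $C^{-1}\sup\phi$, by its $k=0$ term. The same holds for $\mathcal B$, using the $k=1$ term. By positivity, these estimates can be multiplied along a product of operators. We treat $A$; the case of $B$ is identical, with $1$ in place of $w$.

Let $\bar A_n^u$ denote $A_n^u$ with $w$ replaced by $1$. By (8) and (22), $\bar A_n^0=e^{nP+O(1)}$ and $\bar A_n^u=e^{O(2^nu)}\bar A_n^0$. Since $w$ is bounded, termwise comparison in (18) gives (20), and also
$$0\le A_n^0-A_n^u\le C\,2^nu\,e^{nP}.\tag{23}$$

In the sum defining $A_m^0$, replace $w\circ\Psi_\omega$ by its infimum or its supremum. This gives functions $A_m^-\le A_m^0\le A_m^+\le Ce^{mP}$. The density $w$ is bounded away from zero on some interval, so both functions lie in $\mathcal C$ for large $m$. Since $P>-q\ln\alpha$,
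$$A_m^+-A_m^-\le C\alpha^{-qm}\operatorname{Var}w=o(e^{mP}).$$
By (22), for $n\ge m$,
$$e^{-C\theta^m}\mathcal A^{n-m}A_m^-\le A_n^0\le e^{C\theta^m}\mathcal A^{n-m}A_m^+.$$
Let $n\to\infty$ using (8), and then let $m\to\infty$. We find that $e^{-nP}A_n^0\to c_A\rho$ uniformly. The lower bound at one fixed $m$ shows that $c_A>0$.

Now fix a large integer $d$. By (23),
$$A_{N-d}^u=c_Ae^{(N-d)P}\rho\,[1+O(v2^{-d})+o(1)].$$
Apply the remaining $d+i$ operators and use (22):
$$e^{-NP}A_{N+i}^u=c_A[1+O(v2^{-d})+o(1)]\;e^{-dP}\mathcal A_{\infty,2^{i-1}v}\cdots\mathcal A_{\infty,2^{-d}v}\,\rho.$$
Replacing $d$ by $d+1$ multiplies the last expression, $e^{-dP}\mathcal A_{\infty,2^{i-1}v}\cdots\rho$, by $e^{O(v2^{-d})}$. It therefore converges as $d\to\infty$ to some $\hat A_{i,v}\in\mathcal C$, and (21) follows. ∎

**6 -** We now prove Theorem 1. Put $\Gamma\equiv e^{P+Q}=2^{\gamma+1}$. The supremum norms of the operators satisfy
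$$\|\mathcal A_{n,v}\|\le\bar r^{\,q}+Ce^{-v},\qquad\|\mathcal B_{n,v}\|\le\sup|\psi_{n,1}'|^\beta+Ce^{-v}.\tag{24}$$
For $q\le1$, the product of the two leading terms is at most $\bar r<1$, and $\Gamma>1$. By (5) and continuity, we can choose $q_0>1$ so that for $q<q_0$ this product stays below 1, uniformly in $n$, and $\Gamma$ stays above 1.

Take $u=v2^{-N}$, and divide the term $n=N+i$ of (19) by $\Gamma^N$. For $i\le0$ the result is at most $C\Gamma^i$, by (20). For $i\ge0$ it is at most $C_v\zeta^i$ with some $\zeta<1$, by (20) and (24). For fixed $i$ it converges, by (21). Dominated convergence gives
$$\Gamma^{-N}G(v2^{-N})\to c\,\hat G(v),\qquad\hat G(v)\equiv\sum_{i\in\mathbb Z}E_{\infty,2^iv}(\hat A_{i,v},\hat B_{i,v})\in(0,\infty),$$
where $c=c_Ac_B$.

The left side is the Laplace transform of the measure $\mu_N$ that puts mass $\Gamma^{-N}Z_q(t)$ at each point $t2^{-N}$. By the continuity theorem for Laplace transforms [13], $\hat G$ is the transform of a locally finite measure $\mu\ne0$, and $\mu_N([0,s])\to c\,\mu([0,s])$ at every continuity point. Comparing $N$ with $N+1$ gives $\mu([0,2s])=\Gamma\mu([0,s])$. Hence $\mu([0,s])>0$ for all $s>0$.

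It remains to show that $\mu$ has no atoms. Since $\mu$ does not depend on $w$, we may take $w$ constant. Fix $m=N-d$. In each label with $n>m$, increase $|k_m|$ by one, keeping its sign and sending $0$ to $1$. This operation is injective and adds $2^m$ to the time. By bounded distortion and $\ell_m'\ge C^{-1}$, it multiplies the weight (17) by at least $C^{-1}$. The labels with $n\le m$ have total weight at most $C\Gamma^m$, by (20). Thus every interval $J$ satisfies
$$\mu_N(J+2^{-d})\ge C^{-1}\mu_N(J)-C\Gamma^{-d}.$$
An atom of $\mu$ at $s$ would therefore force atoms at $s+2^{-d}$ for all large $d$, with masses bounded below. This contradicts local finiteness.

The monotone functions $\mu_N([0,s])$ thus have a continuous limit, so they converge uniformly for $1\le s\le2$. This is (10), with $\Phi_q(\log_2s)=s^{-\gamma-1}\mu([0,s])$. ∎

**7 -** Theorem 2 follows quickly. Equation (12) says that $\gamma(q)=1$. The function $\gamma$ is convex and continuous, with $\gamma(0^+)=\infty$ and $\gamma(1)=0$. It therefore takes the value 1 exactly once in $(0,1)$, being larger to the left and smaller to the right.

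Let $0<q<1$. By (2) and (3), both $\langle S_q\rangle$ and $\langle\ln_q\xi\rangle$ equal $Z_q/(1-q)+O(1)$, and the bounded term does not affect (11). With $U(s)\equiv\sum_{t\le s}Z_q(t)$, summation by parts gives
$$\sum_{t=1}^T\frac{Z_q(t)}{t^2}=\frac{U(T)}{T^2}+2\int_1^T\frac{U(s)}{s^3}\,ds.$$
By (10), this is bounded if $\gamma<1$, and of order $T^{\gamma-1}$ if $\gamma>1$. If $\gamma=1$, it yields
$$K_q^{av}=\lambda_q^{av}=\frac{2c}{1-q}\int_0^1\Phi_q(s)\,ds\in(0,\infty).$$
The cases $q\le0$ and $q\ge1$ follow because $S_q$ is nonnegative and nonincreasing in $q$. ∎

Some time averaging is necessary in a theorem of this generality. If $w$ is supported in $[-r_0,r_0]$, then $x_t\in[r_0,1]$ at all odd times. By (c), $Z_q(t+1)\ge\kappa^{1-q}Z_q(t)$ for odd $t$. Hence $\langle S_q\rangle(t)/t$ has no limit at $q=q_{sen}^{av}$. Since $Z_q$ is linear in $w$, any density for which the plain limit exists loses it under an arbitrarily small admixture of this one.

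**8 -** We turn to Theorem 3. The points sharing a sign sequence of length $t$ form an interval, called a *lap*. The laps are separated by the points that reach $0$ before time $t$. By (15), $\Psi_\omega(0)$ reaches $0$ at time $\tau(\omega)$. Let $\pi(L)=\int_Lw$, so that $1+(1-q)S_q^{tr}=\sum_L\pi(L)^q$. For $q<1$, this sum can only increase when the partition is refined.

(i) *Upper bound in (13).* By (16), each piece of time $t$ lies in a single lap. Each word $\omega$ with $\tau(\omega)<t$ provides exactly two such pieces, both inside $\Psi_\omega(I)$. Hence
$$\sum_L\pi(L)^q\le C\sum_n\ \sum_{\omega\in\mathbb Z^n,\ \tau(\omega)<t}|\Psi_\omega(I)|^q\le C\sum_n\bar A_n^{1/t}(0).$$
Let $N=\lfloor\log_2t\rfloor$. The terms with $n\le N$ sum to at most $Ce^{NP}$, by (20) and $P>0$. The later terms decay geometrically, by (24).

(ii) *Lower bound in (13).* Choose a cylinder $\Psi_{\omega^*}(I)$ on which $w\ge C^{-1}$. Apply the Lemma to its normalized indicator function, with $v=1$ and $i=0$, and evaluate at $y=0$. For large $n$, the words $\omega\in\mathbb Z^n$ beginning with $\omega^*$ then satisfy
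$$\sum_\omega e^{-\tau(\omega)/2^n}|\Psi_\omega'(0)|^q\ge C^{-1}e^{nP}.$$
By (20), those with $\tau(\omega)>R2^n$ contribute at most $Ce^{-R}e^{nP}$. Fix $R$ so large that they can be discarded, and take the largest $n$ with $(R+1)2^n<t$. For each remaining $\omega$, the interval between $\Psi_\omega(0)$ and $\Psi_\omega(\psi_{n,1}(0))$ is a union of laps. Its probability is at least $C^{-1}|\Psi_\omega'(0)|$, and these intervals are disjoint. This proves (13).

The function $P$ decreases strictly from $\infty$ to $0$ on $(0,1]$, so $q_{tr}$ exists and is unique. Since $Q(\beta)<\ln2$ for $\beta>0$, Eq. (12) gives $P(q_{sen}^{av})>\ln2$. Hence $q_{sen}^{av}<q_{tr}$.

(iii) *The limit $h$.* Shannon's entropy is at most Rényi's entropy $(1-q)^{-1}\ln\sum_L\pi(L)^q$ for $q<1$. Using (13) and letting $q\uparrow1$ gives $\limsup S_1^{tr}/\ln t\le-P'(1)/\ln2$.

For the opposite inequality, fix a small $\eta>0$ and put $n=\lfloor(1-\eta)\log_2t\rfloor$. By (5) and bounded distortion, $\operatorname{Prob}(|k_j|=k)\le C\kappa^{-k}$ for every $j$. The mean of $\tau_{n+1}(x)$ is thus at most $C2^n$. By Markov's inequality, $\tau_{n+1}(x)+2^n<t$ with probability tending to 1.

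On this event, let $\omega$ consist of the first $n$ letters of $x$. The two points $\Psi_\omega(\psi_{n,k_n\pm1}(0))$ lie on either side of $x$ and reach $0$ before time $t$. The lap of $x$ is therefore contained in $\Psi_\omega(I)$. Moreover, for $q>1$, Eq. (20) gives
$$\operatorname{Prob}\big(|\Psi_\omega(I)|>e^{n(P'(1)+\eta)}\big)\le Ce^{n[P(q)-(q-1)(P'(1)+\eta)]},$$
which tends to zero if $q$ is close enough to 1. So, with probability tending to 1, the lap $L$ of $x$ satisfies $-\ln\pi(L)\ge-n(P'(1)+\eta)-C$. The mean of the nonnegative variable $-\ln\pi(L)$ is $S_1^{tr}$. Letting $t\to\infty$ and then $\eta\to0$ gives $h=-P'(1)/\ln2$.

(iv) *The limit $\chi$.* For small $\beta$ of either sign, Jensen's inequality and Theorem 1 give
$$\frac\beta T\sum_{t=1}^T\int_Iw\ln\xi_t\,dx\le\ln\Big[\frac1T\sum_{t=1}^TZ_{1-\beta}(t)\Big]=\gamma(1-\beta)\ln T+O(1).$$
Divide by $\beta\ln T$, let $T\to\infty$, and then let $\beta\to0$ from each side. We obtain
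$$\chi=-\gamma'(1)=\frac{-P'(1)+Q'(0)}{\ln2}=h-\frac1{D_1}.\qquad∎$$

**9 -** Let us compare with the published numbers for $z=2$. The following is a rough hand estimate, without error control, and is not used in any proof. In $\mathcal A$, replace the slopes $|\psi_{\infty,k}'|$ by the approximate relative lengths of the tiles. These are $0.400$ for $k=0$, $0.185$ for $|k|=1$, and $0.070\times0.39^{|k|-2}$ for $|k|\ge2$. In $\mathcal B$, use $0.400$ and $0.171$, the latter chosen to reproduce $D_1=0.517097\ldots$ [2].

Then $e^{P(q)+Q(1-q)}$ is about $4.03$ at $q=0.35$ and about $3.94$ at $q=0.36$, while (12) requires the value 4. This agrees with $q_{sen}^{av}=0.36\pm0.01$ measured in [4]. The same approximation gives $q_{tr}\approx0.65$. Inserting the measured value $\chi=0.599\pm0.003$ of [2] into (14) predicts $h=2.533\pm0.003$.

Several questions remain. The proofs use only (a)–(c), so they extend to non-even $z>1$ whenever the convergence (b) is available away from the critical point; we do not prove that convergence. Nor do we decide whether $\Phi_q$ is nonconstant, or whether the plain limit exists for the particular uniform density of [4]. For even $z$, however, the point in dispute is resolved for smooth ensembles. The time-averaged ensemble entropy obeys the Pesin-like identity at the single index given by (12). The entropy of trajectories does not obey it at that index, and satisfies instead the Pesin formula (14).

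---

[1] C. Tsallis, *Comment on "Temporal scaling at Feigenbaum point and nonextensive thermodynamics" by P. Grassberger*, arXiv preprint (November 2005).

[2] P. Grassberger, Phys. Rev. Lett. **95**, 140601 (2005); cond-mat/0508110.

[3] F. Baldovin and A. Robledo, Phys. Rev. E **69**, 045202(R) (2004); cond-mat/0304410.

[4] G. F. J. Añaños and C. Tsallis, Phys. Rev. Lett. **93**, 020601 (2004); cond-mat/0401276.

[5] R. Tonelli et al., cond-mat/0412730; U. Tirnakli and C. Tsallis, cond-mat/0502607; A. Celikoglu and U. Tirnakli, cond-mat/0603245; G. Ruiz and C. Tsallis, arXiv:0901.4292.

[6] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[7] C. T. McMullen, *Renormalization and 3-Manifolds which Fiber over the Circle* (Princeton University Press, 1996), building on work of D. Sullivan; for every even degree, A. Avila and M. Lyubich, Publ. Math. IHÉS **114**, 171 (2011).

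[8] R. D. Mauldin and M. Urbański, *Graph Directed Markov Systems* (Cambridge University Press, 2003); for the method of invariant cones, C. Liverani, Ann. Math. **142**, 239 (1995).

[9] E. B. Vul, Ya. G. Sinai and K. M. Khanin, Russ. Math. Surveys **39**(3), 1 (1984); M. J. Feigenbaum, J. Stat. Phys. **52**, 527 (1988); M. Pollicott, arXiv:2606.12052.

[10] P. Grassberger and M. Scheunert, J. Stat. Phys. **26**, 697 (1981).

[11] Y. Jiang, arXiv:math/9201294.

[12] G. Anania and A. Politi, Europhys. Lett. **7**, 119 (1988); H. Hata, T. Horita and H. Mori, Prog. Theor. Phys. **82**, 897 (1989).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1, Theorem 2a.
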